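\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}\,}

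\begin{document}

\title{Tensor factors of abelian varieties in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Honda and Tate determined the Galois representations of a finite field which occur in abelian varieties. Over function fields this problem is open. We prove, over every finitely generated field of characteristic $p$, that the tensor factors of a strongly irreducible constituent of a Tate module again occur in abelian varieties after a twist. Moreover, the decomposition is the reduction of a tensor decomposition of Hodge structures.
\end{abstract}

\maketitle

\section{Introduction}

Honda and Tate proved that every Weil number is a Frobenius eigenvalue of an abelian variety over a finite field (\cite{Tat71}). We begin by recalling the corresponding problem over a finitely generated field $K$ of characteristic $p$. Let $\rho$ be an irreducible $\Qb_\ell$-representation of $\Gal_K$ which is lisse on some model of $K$. We say that $\rho$ \emph{comes from an abelian variety} if it is a direct summand of $H^1(A_{\overline K},\Qb_\ell)$ for an abelian variety $A$ over $K$. In this case $\rho$ is \emph{effective}, by which we mean that, at each closed point $x$ of some model,
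\begin{enumerate}
\item the Frobenius eigenvalues are algebraic integers;
\item all their complex absolute values are equal to $(\#k(x))^{1/2}$.
\end{enumerate}
The converse is expected to hold. Over global function fields, Drinfeld proved it in rank two when the determinant is cyclotomic and some inertia group has infinite image. Krishnamoorthy and P\'al conjectured the rank two case without any condition on inertia (Conjecture R2 in \cite{KP21}, where Drinfeld's theorem is also recalled). For everywhere unramified representations, we know of no general construction of the abelian variety.

Slope conditions do provide $p$-divisible groups. They allow one to choose a good member of an isogeny class, as in the theorems of Katz (\cite{Kat79}), of Oort--Zink (\cite{OZ02}) and, for degenerating families, of Inoue (\cite{Ino23}). The difficulty is to pass from the $p$-divisible group to an abelian variety. In this paper we do so for tensor factors. A representation is \emph{strongly irreducible} if it is irreducible on every open subgroup, and a \emph{twist} is a tensor product with a character.

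\begin{thm}[see Theorem \ref{main}]\label{intro1}
Let $\rho_1,\rho_2$ be representations of $\Gal_K$ such that $\rho_1\otimes\rho_2$ is strongly irreducible and comes from an abelian variety. Then $\rho_1$ has an effective twist, and every effective twist of $\rho_1$ comes from an abelian variety over $K$.
\end{thm}

There is no assumption on $p$, on the Newton polygon, or on the type of the monodromy groups. If both factors have dimension greater than one, they are potentially everywhere unramified (Proposition \ref{proper}). Thus the theorem concerns the case which Drinfeld's theorem leaves out. In particular it proves Conjecture R2 for tensor factors, such as the three rank two representations attached to an abelian fourfold of Mumford type (Corollary \ref{R2} and Example \ref{mumford}).

The idea is as follows. Let $A$ be the given abelian scheme over a projective curve $X$. The slopes allow us to construct a $p$-divisible group on $X\times X$ corresponding to $\rho_1\boxtimes\rho_2$. On the graph of each power of Frobenius it is isogenous to $A[p^\infty]$, so Serre--Tate theory gives a formal abelian scheme along each graph. A single graph has negative self-intersection, which is of no use for algebraization. However, where two graphs meet, the two abelian varieties differ by the Frobenius of $\rho_2$. At a positive proportion of the points this is a polynomial in the Frobenius of $A$, hence a quasi-isogeny. We glue at these points. Once sufficiently many graphs are used, the configuration becomes positive, and the formal abelian scheme is algebraic.

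Our second result lifts the decomposition to characteristic zero.

\begin{thm}[see Theorem \ref{equiv}]\label{intro2}
Let $\rho=\rho_1\otimes\rho_2$ be strongly irreducible and effective. The following are equivalent.
\begin{enumerate}
\item $\rho$ comes from an abelian variety.
\item Some twists of $\rho_1$ and $\rho_2$ come from abelian varieties.
\item There are a CM field $E$, a discrete valuation ring $V\subset\bC$ whose residue field is finitely generated over $K$, and abelian schemes $A,A_1,A_2$ over $V$ with actions of $E$, whose special fibers realize $\rho$ and twists of $\rho_1,\rho_2$ (Definition \ref{realize}), such that
\[
H^1(A_\bC,\bQ)\cong H^1(A_{1,\bC},\bQ)\otimes_E H^1(A_{2,\bC},\bQ)\otimes_E H_0
\]
as $E$-Hodge structures, with $H_0$ of rank one.
\end{enumerate}
\end{thm}

The implication from (1) to (3) is a statement of Mumford--Tate type. Characteristic $p$ analogues of the Mumford--Tate conjecture are studied by Jiang (\cite{Jia23}, \cite{Jia25}) and Broe--Jiang (\cite{BJ26}). The closest earlier result is Jiang's proof of the conjecture for ordinary fourfolds of $p$-adic Mumford type with unramified $p$-adic monodromy. Fourfolds of Mumford type in general are left open in \cite{BJ26}. Theorem \ref{intro2} applies in all dimensions and to all Newton polygons. It is not the conjecture of \cite{BJ26} itself, because it lifts a factor of a power of the given abelian variety and controls only the tensor decomposition.

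We do not settle whether every irreducible effective representation comes from an abelian variety. Theorem \ref{intro2} reduces this question, for strongly irreducible representations, to those with no nontrivial tensor decomposition over any finite extension.

Several ingredients are taken from earlier work. Serre--Tate theory is combined with algebraization along a smooth ample curve in \cite{KP21}. Our algebraization argument is the counting of sections used by Hartshorne and Bost (\cite{Har68}, \cite{Bos01}), and its degree bound is in the spirit of Nori's weak Lefschetz theorem (\cite{Nor83}). Intersections of Frobenius graphs go back to Weil, and partial Frobenius maps to Drinfeld. The new point is the gluing along these graphs. The implication from (2) to (3) adapts a construction of Deligne (\cite[Section 2.3]{Del79}); related ideas in characteristic $p$ are due to B\"ultel (\cite{Bul05}) and Helm (\cite{Hel12}).

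Section \ref{sec2} collects facts on companions and slopes and shows that tensor products do not degenerate. Section \ref{sec3} constructs tensor products and twists of abelian varieties. Section \ref{sec4} proves the algebraization criterion, and Section \ref{sec5} proves the main theorems. The appendix contains the version of Katz's isogeny theorem which we need.

\subsection*{Notation and convention}
\begin{enumerate}
\item We fix distinct primes $p,\ell$ and an embedding $\Qb\subset\Qb_\ell$. Number fields are subfields of $\Qb$.
\item $K$ is a finitely generated extension of $\bF_p$ with field of constants $k=\bF_q$. A \emph{model} of $K$ is a smooth connected $k$-variety with function field $K$. A \emph{representation} of $\Gal_K$ is one given by a lisse $\Qb_\ell$-sheaf on some model. A character is \emph{constant} if it factors through $\Gal_k$.
\item For a closed point $x$, we write $q_x=\#k(x)$, and $F_x$ is the geometric Frobenius (for isocrystals, the linearized Frobenius).
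\item $\bD$ is the contravariant crystalline Dieudonn\'e functor. Slopes of an $F$-isocrystal with coefficients are those of the underlying $F$-isocrystal.
\item A statement holds for \emph{sufficiently large} CM fields $E$ if it holds whenever $E$ contains a given CM field and the completions of $E$ above finitely many given primes contain given finite Galois extensions. Such fields exist: take a compositum with a totally real field having prescribed completions.
\end{enumerate}

\section{Preliminaries on companions and abelian varieties}\label{sec2}

\subsection{Companions and slopes}

\begin{dfn}
A lisse $\Qb_\ell$-sheaf is \emph{pure of weight $w\in\bZ$} if the eigenvalues of every $F_x$ are algebraic numbers which are units away from $p$ and have all complex absolute values equal to $q_x^{w/2}$.
\end{dfn}

Such numbers lie in CM fields. Effective sheaves are pure of weight one.

\begin{thm}\label{comp}
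Let $\rho$ be an irreducible lisse $\Qb_\ell$-sheaf on a model $U$.
\begin{enumerate}
\item Some constant twist of $\rho$ has determinant of finite order. Such a twist is pure of weight $0$.
\item Suppose that $\rho$ is pure. Then its Frobenius polynomials have coefficients in one number field. For every prime $r$ and every $\iota\colon\Qb\to\Qb_r$, their images under $\iota$ are the Frobenius polynomials of an irreducible lisse $\Qb_r$-sheaf on $U$ (if $r\ne p$) or an irreducible overconvergent $F$-isocrystal on $U$ with $\Qb_p$-coefficients (if $r=p$). It is called the \emph{$\iota$-companion} of $\rho$.
\item Any object with the same Frobenius polynomials as the $\iota$-companion is isomorphic to it.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite[1.3.4]{Del80}, and \cite{Laf02}, \cite{Abe18} for curves. For higher dimension see \cite{Del12}, \cite{Dri12}, \cite{KedI}, \cite{KedII}. Part (3) follows from \cite[Theorem 3.3.1]{KedI}, applied to the semisimplification.
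\end{proof}

By (1), every character becomes constant over a finite extension of $K$, and purity of $\rho$ can be checked at a single closed point.

Let $\rho$ be irreducible and pure, and let $v$ be a $p$-adic valuation of $\Qb$. Let $s_v^-(\rho)$ and $s_v^+(\rho)$ be the smallest and the largest generic slope of the corresponding crystalline companion. By the specialization theorem \cite[Theorem 2.3.1]{Kat79}, every eigenvalue $\alpha$ of every $F_x$ satisfies
\[
s_v^-(\rho)\le v(\alpha)/v(q_x)\le s_v^+(\rho),
\]
and both bounds are attained at all closed points of a dense open subset. Hence
\begin{equation}\label{add}
s_v^\pm(\rho_1\otimes\rho_2)=s_v^\pm(\rho_1)+s_v^\pm(\rho_2).
\end{equation}
If $\rho$ has weight one, it is effective if and only if $0\le s_v^-(\rho)\le s_v^+(\rho)\le1$ for all $v$.

\begin{lem}\label{efftwist}
If $\rho_1\otimes\rho_2$ is irreducible and effective, then $\rho_1$ has an effective constant twist.
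\end{lem}

\begin{proof}
Twisting the factors by mutually inverse constant characters, we may assume that $\rho_2$ is pure of weight $0$. Then $\rho_1$ is pure of weight one. Choose a closed point $y$ and a constant character $\chi$ such that $\chi(F_y)$ is an eigenvalue of $F_y$ on $\rho_2$. The slope of $\chi$ at $v$ lies between $s_v^-(\rho_2)$ and $s_v^+(\rho_2)$. By \eqref{add}, $\rho_1\otimes\chi$ is effective.
\end{proof}

\subsection{Abelian varieties with coefficients}

For an abelian variety $A$ over $K$, we write $H^1(A,\bQ_r)$ for its geometric \'etale cohomology ($r\ne p$). By the theorem of Tate, Zarhin and Mori, this representation is semisimple, and its commutant is given by $\End(A)\otimes\bQ_r$ (\cite[XII.2.5]{MB85}).

\begin{lem}\label{descent}
Let $\rho$ be irreducible and let $K'/K$ be finitely generated. If $\rho|_{\Gal_{K'}}$ embeds in $H^1(A,\Qb_\ell)$ for an abelian variety $A$ over $K'$, then $\rho$ comes from an abelian variety over $K$.
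\end{lem}

\begin{proof}
Spreading out over a normal $K$-variety and specializing at a closed point, we may assume that $K'/K$ is finite. A Frobenius twist of $A$ is isogenous to $A$ and is defined over the maximal separable subextension, so we may assume that $K'/K$ is separable. Then Frobenius reciprocity embeds $\rho$ in the cohomology of the Weil restriction of $A$.
\end{proof}

\begin{dfn}\label{realize}
Let $E$ be a CM field. An \emph{$E$-abelian scheme} is an abelian scheme $A$ with a ring map $E\to\End(A)\otimes\bQ$. An $E$-abelian variety $A$ over an extension of $K$ \emph{realizes} $\rho$ if $H^1(A,\bQ_\ell)\otimes_{E\otimes\bQ_\ell}\Qb_\ell$ is isomorphic to the restriction of $\rho$.
\end{dfn}

An $E$-abelian variety has a polarization whose Rosati involution induces complex conjugation on $E$ (\cite[Lemma 9.2]{Kot92}). We call it an \emph{$E$-polarization}. Over a finite field, the $E$-linear characteristic polynomial of the Frobenius $\pi$ lies in $E[t]$ and is the same in all \'etale and crystalline realizations. Indeed, it is determined by the traces of the endomorphisms $e\pi^n$ for $e\in E$.

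\begin{lem}\label{coeff}
Let $\rho$ be irreducible and come from an abelian variety.
\begin{enumerate}
\item For sufficiently large $E$, some $E$-abelian variety $A$ over $K$ realizes $\rho$.
\item Suppose that $\rho$ is lisse on a smooth projective curve $X$ with function field $K$. Then $A$ extends to an abelian scheme over $X$. For each $\iota$, the $\iota$-component of its \'etale or crystalline $H^1$ is the $\iota$-companion of $\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $\rho$ occurs in $H^1(B,\Qb_\ell)$. The center of $\End(B)\otimes\bQ$ is a product of totally real and CM fields, so a sufficiently large $E$ splits this algebra. Then $\rho$ is cut out by a primitive idempotent $e\in\End(B)\otimes E$. Take for $A$ the image of $e$ on $B\otimes\cO_E$, up to isogeny.

(2) Over the locus of good reduction, the \'etale components are the companions by Theorem \ref{comp} (3). These are lisse on $X$, so $A$ has good reduction everywhere by the criterion of N\'eron--Ogg--Shafarevich. Theorem \ref{comp} (3) then applies to the crystalline components as well.
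\end{proof}

\subsection{Absence of degeneration}

\begin{lem}[cf.~{\cite[1.10]{Del80}}]\label{boundary}
Let $N$ be a lisse sheaf on a smooth affine curve $U$ over $k$, and let $v$ be a valuation of $\Qb_\ell$ extending a $p$-adic valuation of $\Qb$. Suppose that $a\le v(\alpha)/v(q_x)\le b$ for all eigenvalues $\alpha$ of all $F_x$. If the local monodromy at some point $s$ at infinity is unipotent and nontrivial, then $b-a\ge1$.
\end{lem}

\begin{proof}
We may assume that $s$ is rational. The Frobenius eigenvalues on $H^0(U_{\bar k},N)$ and $H^2_c(U_{\bar k},N)$ have valuation at least $av(q)$, since these are a subspace and a Tate twist by $-1$ of a quotient of a stalk. By the Euler product, the coefficient of $t^n$ in $L(U,N,t)$ has valuation at least $nav(q)$. The same is therefore true for
\[
\det(1-tF\mid H^1_c)=L(U,N,t)\det(1-tF\mid H^2_c).
\]
So the eigenvalues on $H^1_c$ have valuation at least $av(q)$. The exact sequence $H^0\to\bigoplus_{s'}N^{I_{s'}}\to H^1_c$, with $s'$ running over the geometric points at infinity, gives this bound on the inertia invariants $N^{I_s}$.

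Applying this to $N^\vee$, we see that the eigenvalues on the coinvariants $N_{I_s}$ have valuation at most $bv(q)$. The last nonzero power of the monodromy operator is a nonzero equivariant map $N_{I_s}\to N^{I_s}(-m)$ with $m\ge1$. Hence $a+m\le b$.
\end{proof}

\begin{prop}\label{proper}
Suppose that $\rho_1\otimes\rho_2$ is strongly irreducible and effective, and that both factors have dimension greater than one. After a finite extension of $K$, both are lisse on a projective model.
\end{prop}

\begin{proof}
As in Lemma \ref{efftwist}, we may assume that both factors are pure. After a finite extension, each $\rho_i$ is trivial modulo $\ell^2$ on a lattice. By \cite{dJ96}, we may also assume that they are lisse on the complement of a strict normal crossing divisor in a projective model $S$. They are tame. By Zariski--Nagata purity, it suffices to show that they are unramified along each component of the divisor.

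Suppose that $\rho_1$, say, is ramified along a component. On a curve transversal to this component at a general point, the local monodromy is nontrivial by Abhyankar's lemma. It is quasi-unipotent and trivial modulo $\ell^2$, hence unipotent. Lemma \ref{boundary} gives $s_v^+(\rho_1)-s_v^-(\rho_1)\ge1$ for all $v$. By \eqref{add}, $s_v^+(\rho_2)=s_v^-(\rho_2)$ for all $v$.

Thus a ratio of two eigenvalues of $F_x$ on $\rho_2$ has absolute value one at every place. It is a root of unity congruent to $1$ modulo $\ell^2$, so it is $1$. By Chebotarev's theorem, the semisimple representation $\End(\rho_2)$ is trivial. Since $\rho_2$ is irreducible, it has dimension one, a contradiction.
\end{proof}

\section{Tensor products and twists of abelian varieties}\label{sec3}

In this section, $E$ contains an imaginary quadratic field in which $p$ splits. Thus $\lambda\ne\bar\lambda$ for each place $\lambda\mid p$ of $E$. We choose a set $\Lambda$ containing one place from each conjugate pair. Put $\Omega=\overline K$ and let $C$ be an algebraic closure of $W(\Omega)[1/p]$. Let $I_\lambda$ be the set of embeddings $E\to C$ inducing $\lambda$, and put $d_\lambda=\#I_\lambda=[E_\lambda:\bQ_p]$.

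For a CM type $\Phi\subset\Hom(E,C)$, let $B_\Phi$ be an abelian variety with complex multiplication by $\cO_E$ of type $\Phi$. It has good reduction over a number field. By the formula of Shimura--Taniyama (\cite[Lemme 5]{Tat71}), the $\lambda$-component of the reduction has slope $\#(\Phi\cap I_\lambda)/d_\lambda$.

\begin{lem}\label{lift}
Let $A$ be an $E$-abelian variety over $\Omega$. Let $\Phi_1,\dots,\Phi_n$ be CM types such that, for each $\lambda\in\Lambda$, the slopes of $A$ at $\lambda$, with multiplicities counted over $E_\lambda$, are the numbers $\#(\Phi_m\cap I_\lambda)/d_\lambda$. Then $A$ is $E$-isogenous to the special fiber of an $E$-abelian scheme over a finite extension of $W(\Omega)$, in whose generic Lie algebra each $\tau\colon E\to C$ has multiplicity $\#\{m\mid\tau\in\Phi_m\}$.
\end{lem}

\begin{proof}
Put $\cG_\lambda=\prod_mB_{\Phi_m}[\lambda^\infty]$. By the Dieudonn\'e--Manin classification with coefficients in $E_\lambda$, its special fiber is $E_\lambda$-isogenous to the $\lambda$-component of $A[p^\infty]$. An $E$-polarization $\psi$ identifies the $\bar\lambda$-component with the dual of the $\lambda$-component, up to isogeny. After an isogeny, $A[p^\infty]$ is therefore the special fiber of
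\[
\bigoplus_{\lambda\in\Lambda}(\cG_\lambda\oplus\cG_\lambda^\vee),
\]
with $\psi$ corresponding to the standard antisymmetric self-duality. By the Serre--Tate theorem (\cite[Theorem 1.2.1]{Kat81}), $A$ lifts formally, together with an order of $E$ and a positive multiple of $\psi$. Grothendieck's existence theorem algebraizes the lift. The multiplicities can be read from the $p$-divisible group.
\end{proof}

\begin{prop}\label{product}
Let $\sigma_1,\sigma_2$ be irreducible representations coming from abelian varieties, and let $\chi$ be a character such that $\sigma=\sigma_1\otimes\sigma_2\otimes\chi$ is effective. Then there are $E,V,A,A_1,A_2,H_0$ as in Theorem \ref{intro2} (3) whose special fibers realize $\sigma,\sigma_1,\sigma_2$.
\end{prop}

\begin{proof}
Take $E$ sufficiently large, and let $A_i^0$ be an $E$-abelian variety realizing $\sigma_i$. After a finite extension of $K$, the character $\chi$ is constant. It is pure of weight $-1$, and we may assume that its value on Frobenius lies in $E$.

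Fix $\lambda\in\Lambda$ and write $d=d_\lambda$. Let $s_i^-,s_i^+$ be the extreme slopes of $A^0_{i,\Omega}$ at $\lambda$, and let $s_0$ be the slope of $\chi$. Slopes do not change when the coefficients are extended, so we may assume that $ds_0$ and $d$ times every slope of $A^0_{i,\Omega}$ are integers. Effectivity at a general closed point gives
\begin{equation}\label{room}
0\le s_0+s_1^-+s_2^-,\qquad s_0+s_1^++s_2^+\le1.
\end{equation}

\emph{Step 1: lifting the factors.} For $i=1,2$, choose an ordering of $I_\lambda$, and let $J_i$ consist of the embeddings in the positions $t$ with $ds_i^-<t\le ds_i^+$. By \eqref{room}, $\#J_1+\#J_2\le d$, so we can choose the orderings with $J_1\cap J_2=\emptyset$. To each slope $s$ of $A^0_{i,\Omega}$ at $\lambda$, attach the first $ds$ embeddings in the $i$-th ordering. A CM type may be prescribed freely on $\bigcup_{\lambda\in\Lambda}I_\lambda$. Lemma \ref{lift} therefore gives lifts $A_1,A_2$ with these types over a finite extension $V_0$ of $W(\Omega)$.

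After enlarging $V_0$, the $E$-abelian schemes $A_1,A_2$ and all $B_\Phi$ are defined over a normal finitely generated subring $R\subset V_0$ whose fraction field contains all conjugates of $E$. Let $\mathfrak p\subset R$ be the prime below the maximal ideal. Enlarging $R$, we may assume that $k(\mathfrak p)\subset\Omega$ contains $K$ and that the $E$-isogenies between $A_i^0$ and the fibers of $A_i$ are defined over $k(\mathfrak p)$. Choose an embedding $R\subset\bC$ and put $H_i=H^1(A_{i,\bC},\bQ)$.

\emph{Step 2: the Hodge structure.} For $\tau\in I_\lambda$, let $a_\tau$ be the number of $i\in\{1,2\}$ for which $\tau$ has position at most $ds_i^-$ in the $i$-th ordering. Then $\sum_\tau a_\tau=d(s_1^-+s_2^-)$. The component $(H_i)_\tau$ has a single Hodge type unless $\tau\in J_i$. Hence the first Hodge indices of $(H_1\otimes_EH_2)_\tau$ lie in $\{a_\tau,a_\tau+1\}$, and they all equal $a_\tau$ if $\tau\notin J_1\cup J_2$.

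By \eqref{room}, we can choose $\varepsilon_\tau\in\{0,1\}$, vanishing on $J_1\cup J_2$, with $\sum_\tau\varepsilon_\tau=d(s_0+s_1^-+s_2^-)$. Put $c_\tau=\varepsilon_\tau-a_\tau$ and $c_{\bar\tau}=-1-c_\tau$, and do this for every $\lambda\in\Lambda$. The function $c$ is an integral combination $\sum n_\Phi1_\Phi$ of characteristic functions of CM types. Let $H_0$ be the tensor product over $E$ of the $H^1(B_{\Phi,\bC},\bQ)^{\otimes n_\Phi}$. Then $H_1\otimes_EH_2\otimes_EH_0$ is polarizable of type $\{(1,0),(0,1)\}$. By Riemann's theorem it is $H^1(A,\bQ)$ for a complex $E$-abelian variety $A$.

\emph{Step 3: reduction.} Hodge classes on abelian varieties over a finitely generated field are fixed by an open subgroup of the Galois group (\cite[Proposition 2.9 and Theorem 2.11]{Del82}). So $A$ is defined over a finitely generated field $L\supset R$ over which the isomorphism of Step 2 is $\ell$-adically Galois equivariant.

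Choose a discrete valuation ring $V$ of $L$ which dominates $R_{\mathfrak p}$ and has finitely generated residue field. For instance, normalize a polynomial ring over $R$ in $L$, and take an exceptional divisor of the normalized blow-up of a prime above $\mathfrak p$. The representation $H^1(A,\bQ_\ell)$ is unramified at $V$, so $A$ has good reduction.

The special fiber realizes $\sigma_1\otimes\sigma_2\otimes\chi_0$, where $\chi_0$ is the constant character given by the reductions of the $B_\Phi$. It is pure of weight $-1$, and its slope at $\lambda\in\Lambda$ is $d^{-1}\sum_{\tau\in I_\lambda}c_\tau=s_0$. Thus the Frobenius value of $\chi_0/\chi$ has absolute value one at every place, and $\chi_0/\chi$ has finite order. It becomes trivial after a finite unramified extension of $V$.
\end{proof}

\begin{cor}\label{twist}
If an irreducible representation comes from an abelian variety, then so does each of its effective twists.
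\end{cor}

\begin{proof}
In Proposition \ref{product}, take for $\sigma_2$ a character occurring in a constant elliptic curve. Then apply Lemma \ref{descent}.
\end{proof}

\section{Algebraization along curves on a surface}\label{sec4}

Let $Y$ be a smooth projective geometrically connected surface over $k$. Let $(C_j)_{j\in J}$ be finitely many distinct smooth connected curves on $Y$, and let $\Sigma$ be a finite set of closed points. Local intersection numbers are counted as dimensions over $k$. We assume that any two of the curves meet at a point of $\Sigma$, and that
\begin{equation}\label{positive}
\delta_j:=C_j^2+\sum_{i\ne j}\sum_{z\in\Sigma}(C_i\cdot C_j)_z>0\qquad\text{for all }j\in J.
\end{equation}
Write $\widehat Y_j$ for the formal completion of $Y$ along $C_j$.

\begin{prop}\label{alg}
Let $T$ be a quasi-projective $Y$-scheme. Let $\varphi_j\colon\widehat Y_j\to T$ be $Y$-morphisms such that $\varphi_i$ and $\varphi_j$ agree on $\widehat\cO_{Y,z}$ for all $z\in\Sigma\cap C_i\cap C_j$.
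\begin{enumerate}
\item The schematic image $Z$ of $\varphi_j\colon\Spec\widehat\cO_{Y,z}\to T$ is integral and independent of $j$ and of the closed point $z\in C_j$.
\item The map $Z\to Y$ is dominant and generically finite. Its degree is bounded in terms of $Y$, $(C_j)$ and $\Sigma$ only.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The ring $\widehat\cO_{Y,z}$ is a domain, so $Z$ is integral. A nonzero section of a line bundle on $\widehat Y_j$ has a finite order $m$ along $C_j$. Its leading term is a nonzero section on $C_j$ of that line bundle twisted by $\cO(-mC_j)$. Hence the section is nonzero in $\widehat\cO_{Y,z}$ for every $z\in C_j$. Applying this to homogeneous forms on a projective space containing $T$, we see that $Z$ does not depend on $z$. The agreement at $\Sigma$ shows that it does not depend on $j$.

(2) Since $\Spec\widehat\cO_{Y,z}\to Y$ is dominant, so is $Z\to Y$. Let $\overline Z$ be an integral projective compactification of $Z$ over $Y$, and let $\cL$ be a nef line bundle on it. Put $a_j=\deg(\varphi_j^*\cL|_{C_j})$.

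Take $0\ne f\in H^0(\overline Z,\cL^n)$. All $\varphi_j^*f$ are nonzero by (1). Let $m$ be the minimum of their orders along the $C_j$, and choose $j$ at which it is attained. The leading term of $\varphi_j^*f$ is a nonzero section of a line bundle of degree $na_j-mC_j^2$ on $C_j$.

Let $z\in\Sigma\cap C_j$. In the factorial ring $\widehat\cO_{Y,z}$, the local equations $h_i$ of the curves $C_i$ through $z$ are pairwise non-associated primes. Since the $\varphi_i$ agree there, $\varphi_j^*f$ is divisible by $\prod_ih_i^m$. So the divisor of the leading term has degree at least $m\sum_{i\ne j}(C_i\cdot C_j)_z$ at $z$. Summing over $z$ gives
\[
m\delta_j\le na_j.
\]
Put $b=\max_j(a_j/\delta_j)$. We have shown that a section vanishing to order greater than $nb$ along every $C_j$ is zero. Filtering by the order of vanishing, we obtain
\begin{equation}\label{count}
\dim_kH^0(\overline Z,\cL^n)\le\sum_{j\in J}\ \sum_{0\le m\le nb}\bigl(na_j+m|C_j^2|+h^0(C_j,\cO)\bigr)\le cn^2
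\end{equation}
for $n\ge1$, where $c$ depends only on the $a_j$ and on $Y,(C_j),\Sigma$.

Taking $\cL$ ample, we get $\dim Z\le2$. Thus $Z\to Y$ is generically finite, say of degree $e$. Now take for $\cL$ the pullback of a fixed ample divisor $H$ on $Y$. Then $a_j=H\cdot C_j$ is independent of $T$. The direct image of $\cO_{\overline Z}$ has rank $e$, so the left side of \eqref{count} is $eH^2n^2/2+O(n)$. Hence $e\le2c/H^2$.
\end{proof}

\section{Tensor factors of abelian varieties}\label{sec5}

We first treat a smooth projective geometrically connected curve $X$ over $k$, with lisse sheaves $\rho_1,\rho_2$ on $X$. We call a closed point $x\in X$ \emph{good} if
\[
\alpha\beta=\alpha'\beta'\ \Longrightarrow\ \beta=\beta'
\]
for all eigenvalues $\alpha,\alpha'$ of $F_x$ on $\rho_1$ and $\beta,\beta'$ of $F_x$ on $\rho_2$.

\begin{lem}\label{good}
Suppose that $\rho_1\otimes\rho_2$ is irreducible and that the Zariski closure $G$ of $\pi_1(X)$ in $\GL(\rho_1)\times\GL(\rho_2)$ is connected. Then there are $\epsilon>0$ and $r_0\ge1$ such that, for every positive multiple $r$ of $r_0$, there are at least $\epsilon q^r/r$ good points of degree $r$.
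\end{lem}

\begin{proof}
The group $G$ is reductive, and its center acts by scalars on each $\rho_i$. So its derived group $G'$ acts irreducibly on $\rho_1\otimes\rho_2$. If a simple ideal of $\mathrm{Lie}\,G'$ acted nontrivially on both factors, it would occur in both $\End(\rho_1)$ and $\End(\rho_2)$. Then
\[
\End_{G'}(\rho_1\otimes\rho_2)\cong\Hom_{G'}(\End(\rho_1),\End(\rho_2))
\]
would have dimension at least two. So there is no such ideal. If $\rho_i$ has $n_i$ distinct weights for $G'$, it follows that $\rho_1\otimes\rho_2$ has $n_1n_2$ distinct weights.

Let $G^{\mathrm{reg}}\subset G$ be the set of elements with at least $n_1n_2$ distinct eigenvalues on $\rho_1\otimes\rho_2$. It is Zariski open, is stable under conjugation, and meets $G'$. An element of $G$ has at most $n_i$ distinct eigenvalues on $\rho_i$. Hence $x$ is good whenever $F_x\in G^{\mathrm{reg}}$.

The closure of $\pi_1(X_{\bar k})$ contains $G'$, because the quotient of $G$ by it is commutative. So there are $g\in\pi_1(X_{\bar k})$ and an open normal subgroup $N\subset\pi_1(X)$ such that $gN$ maps into $G^{\mathrm{reg}}$. Let $r$ run through the multiples of the degree of the constant field of the cover defined by $N$. By Chebotarev's theorem for function fields (\cite[Proposition 6.4.8]{FJ08}), the number of points of degree $r$ with Frobenius conjugate to $g$ modulo $N$ is asymptotic to a positive multiple of $q^r/r$.
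\end{proof}

Put $Y=X\times X$. Let $\Fr\colon X\to X$ be the $q$-power Frobenius. For $j\ge0$, let $C_j$ be the image of the closed immersion $\gamma_j=(\mathrm{id},\Fr^j)\colon X\to Y$.

\begin{lem}\label{graphs}
Under the assumptions of Lemma \ref{good}, there is a finite set $J\subset\bZ_{\ge0}$ with the following property. Let $\Sigma$ be the set of points which lie on at least two of the $C_j$, $j\in J$, and whose first projection is good. Then $(C_j)_{j\in J}$ and $\Sigma$ satisfy the assumptions of Section \ref{sec4}.
\end{lem}

\begin{proof}
The normal bundle of $C_j$ is $\Fr^{j*}T_X$, so $C_j^2=(2-2g_X)q^j$, where $g_X$ is the genus. For $i<j$, the first projection identifies the points of $C_i\cap C_j$ with the closed points $x$ such that $\deg x$ divides $j-i$. Geometrically, the local equation of the intersection is $t^{q^i}=t^{q^j}$. So the intersection number at the point over $x$ is $q^i\deg x$.

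Take $J=\{0,r_0,\dots,nr_0\}$. For distinct $i,j\in J$, the good points of degree $|i-j|$ contribute at least $\epsilon q^{\max(i,j)}$ to $C_i\cdot C_j$. Thus any two curves meet in $\Sigma$, and
\[
\delta_j\ge(2-2g_X+n\epsilon)q^j.
\]
This is positive for large $n$.
\end{proof}

\begin{thm}\label{surface}
Let $\rho_1,\rho_2$ be lisse on $X$. Suppose that $\rho=\rho_1\otimes\rho_2$ is strongly irreducible and comes from an abelian variety. Then $\rho_1\boxtimes\rho_2$ comes from an abelian variety over the function field of $X\times X$.
\end{thm}

\begin{proof}
The sheaf $\rho_1\boxtimes\rho_2$ is irreducible, since its restriction to the diagonal is. It is unchanged when the factors are twisted by mutually inverse constant characters. So we may assume that $\rho_2$ is pure of weight $0$ and $\rho_1$ is pure of weight one. By Lemma \ref{descent}, we may pass to a finite \'etale cover of $X$ and assume that the group $G$ of Lemma \ref{good} is connected. Fix $J$ and $\Sigma$ as in Lemma \ref{graphs}.

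\emph{Step 1: realizations.} Take a sufficiently large CM field $E$ containing the coefficients of the Frobenius polynomials of $\rho_1$ and $\rho_2$. Let $A$ be an $E$-abelian scheme over $X$ realizing $\rho$ (Lemma \ref{coeff}). We may assume that the companions of $\rho_i$ at all places $\lambda\mid p\ell$ are defined over $E_\lambda$. For $\lambda\mid p$, we may also assume that their generic slopes lie in the value group of $E_\lambda$, normalized by $v(p)=1$.

The companions above $p$ form an $F$-isocrystal $M_i$ with coefficients in $E\otimes\bQ_p$. In those above $\ell$ we choose a lisse $\cO_E\otimes\bZ_\ell$-lattice $\cT_i$. Tensor products of these objects are taken over their coefficient rings. By Theorem \ref{comp} (3), each companion of $\rho$ is the tensor product of the companions of $\rho_1$ and $\rho_2$. After an $\ell$-power isogeny, we can therefore fix identifications
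\[
\bD(A)\otimes\bQ=M_1\otimes M_2,\qquad H^1(A,\bZ_\ell)=\cT_1\otimes\cT_2.
\]
On $Y$, put $M=M_1\boxtimes M_2$ and $\cT=\cT_1\boxtimes\cT_2$.

For a lisse sheaf or an $F$-isocrystal $N$ on $X$, let $\phi^j\colon\Fr^{j*}N\to N$ be the Frobenius isomorphism. It is functorial and compatible with duals. We obtain isomorphisms
\[
\theta_j=1\otimes\phi^j\colon\ \gamma_j^*M\to M_1\otimes M_2,\qquad\gamma_j^*\cT\to\cT_1\otimes\cT_2.
\]
Let $x$ be a closed point and suppose that $j-i=e\deg x$. Then $\gamma_i$ and $\gamma_j$ agree on $\Spec k(x)$, and on the fiber at $x$ we have
\begin{equation}\label{theta}
\theta_j=(1\otimes F_x)^e\circ\theta_i.
\end{equation}

\emph{Step 2: the partial Frobenius at good points.} Let $x$ be good and let $\pi_x$ be the Frobenius endomorphism of $A_x$. The rule $\alpha\beta\mapsto\beta$ is a well-defined $\Gal(\Qb/E)$-equivariant function on the set of eigenvalues of $F_x$ on $\rho$. So its interpolation polynomial $P_x$ lies in $E[t]$. Put
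\[
u_x=P_x(\pi_x)\in\End(A_x)\otimes\bQ.
\]
In every realization, $\pi_x$ acts semisimply, as $F_x\otimes F_x$ on a tensor product of companions. Hence $F_x$ is semisimple on both factors, and $u_x$ acts as $1\otimes F_x$. In particular, $u_x$ is a quasi-isogeny.

We arrange that, for the finitely many $x$ below $\Sigma$, the map $u_x$ is an automorphism of $H^1(A_x,\bZ_r)$ for all primes $r\ne p$. This already holds for $r=\ell$ and for almost all $r$. For each remaining $r$, extend the scalars in $H^1(A,\bQ_r)$ to a finite extension over which it is a sum of tensor products of companions. Take the sum of the tensor products of lisse lattices in the factors, and intersect it with $H^1(A,\bQ_r)$. This is a lisse lattice whose stalk at $x$ is stable under $u_x^{\pm1}$. We replace $A$ by the corresponding isogenous abelian scheme.

\emph{Step 3: a $p$-divisible group on $Y$.} Let $\lambda\mid p$. Choose $a_i,b_i\in E_\lambda$ whose valuations are the smallest and the largest generic slope of $M_{i,\lambda}$. By Lemma \ref{katz}, there is a lattice $\cM_{i,\lambda}$ on all of $X$, locally projective over the coefficients, with
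\[
b_i\cM_{i,\lambda}\subset F(\sigma^*\cM_{i,\lambda})\subset a_i\cM_{i,\lambda}.
\]
Here $\sigma$ is the absolute Frobenius. By \eqref{add}, $v(a_1a_2)\ge0$ and $v(b_1b_2)\le1$. So the locally free crystal $\cW=\bigoplus_\lambda\cM_{1,\lambda}\boxtimes\cM_{2,\lambda}$ satisfies $p\cW\subset F(\sigma^*\cW)\subset\cW$. It is a Dieudonn\'e crystal. On a smooth $k$-scheme, $\bD$ is an anti-equivalence from $p$-divisible groups to Dieudonn\'e crystals (\cite[Main Theorem 1]{dJ95}). Hence there is a $p$-divisible group $\cG$ on $Y$ with $\bD(\cG)\otimes\bQ=M$.

Choose an $E$-polarization $\psi$ of $A$. Let a bar denote the twist of the coefficients by complex conjugation. By purity and Theorem \ref{comp} (3), there are isomorphisms
\[
\psi_1\colon\overline M_1^\vee(-1)\to M_1,\qquad\psi_2\colon\overline M_2^\vee\to M_2.
\]
Each $\lambda$-component of $M_1\otimes M_2$ is absolutely irreducible. So we can rescale $\psi_1$ to have $\bD(\psi)=\psi_1\otimes\psi_2$. Then $\psi_1\boxtimes\psi_2$ defines a quasi-isogeny $\Psi\colon\cG\to\cG^\vee$. Since $\psi_2$ commutes with $\phi^j$, the map $\theta_j$ identifies $\gamma_j^*\Psi$ with $\psi$ for every $j$. Multiplying $\psi$ and $\psi_1$ by a power of $p$, we may assume that $\Psi$ is an isogeny.

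\emph{Step 4: formal abelian schemes.} For $j\in J$, the map $\theta_j$ corresponds to a quasi-isogeny $A[p^\infty]\to\gamma_j^*\cG$. So there are an abelian scheme $A_j$ over $X\cong C_j$, an identification $A_j[p^\infty]=\gamma_j^*\cG$, and a $p$-power quasi-isogeny $f_j\colon A\to A_j$ with $\bD(f_j)=\theta_j$.

Transport $\psi$ to $A_j$. The result is integral away from $p$, and it is $\gamma_j^*\Psi$ at $p$. So it is a polarization, of a degree $d^2$ independent of $j$. We also have an isomorphism
\[
\eta_j=\theta_j^{-1}\circ f_j^*\colon H^1(A_j,\bZ_\ell)\to\gamma_j^*\cT.
\]
By the Serre--Tate theorem, $A_j$ lifts uniquely to a formal abelian scheme $\widehat A_j$ over $\widehat Y_j$ with $p$-divisible group $\cG$. The polarization lifts by means of $\Psi$, and $\eta_j$ lifts because it is an isomorphism of \'etale sheaves.

\emph{Step 5: gluing.} Let $z\in\Sigma\cap C_i\cap C_j$ lie over $x$, and write $j-i=e\deg x$. Consider the quasi-isogeny
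\[
h=f_j\circ u_x^{-e}\circ f_i^{-1}\colon A_{i,x}\to A_{j,x}.
\]
By Step 2 and \eqref{theta}, it induces $\theta_i^{-1}(1\otimes F_x)^{-e}\theta_j=1$ on $M_z$. So it is the identity on $\cG_z$. The same computation shows that it is compatible with $\eta_i$ and $\eta_j$. By Step 2 it is an isomorphism on all the other Tate modules. Hence $h$ is an isomorphism of abelian varieties. It respects the polarizations, because it does so on $p$-divisible groups.

By the Serre--Tate theorem, $h$ and the identity of $\cG$ give an isomorphism between $\widehat A_i$ and $\widehat A_j$ over $\mathrm{Spf}\,\widehat\cO_{Y,z}$. It respects the polarizations and the maps $\eta_i,\eta_j$.

\emph{Step 6: algebraization.} For $n\ge2$, let $T_n$ be the $Y$-scheme classifying abelian schemes $B$ of the same relative dimension as $A$, with a polarization of degree $d^2$ and an isomorphism $H^1(B,\bZ/\ell^n)\cong\cT/\ell^n$. Over a finite \'etale Galois cover of $Y$ trivializing $\cT/\ell^n$, this is a base change of Mumford's moduli scheme (\cite[Theorem 7.9 and the remark after it]{MFK94}). So $T_n$ exists and is quasi-projective.

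Steps 4 and 5 give morphisms $\widehat Y_j\to T_n$ as in Proposition \ref{alg}, compatible as $n$ varies. Let $Z_n\subset T_n$ be the resulting surfaces. The maps $Z_{n+1}\to Z_n$ are dominant, and the degrees $[k(Z_n):k(Y)]$ are bounded independently of $n$. So $L=\bigcup_nk(Z_n)$ is a finite extension of $k(Y)$.

The generic points of the $Z_n$ define an abelian variety $B$ over $L$ with a Galois equivariant isomorphism $H^1(B,\bZ_\ell)\cong\cT|_{\Gal_L}$. The sheaf $\rho_1\boxtimes\rho_2$ is a direct summand of $\cT\otimes_{\bZ_\ell}\Qb_\ell$. Lemma \ref{descent} finishes the proof.
\end{proof}

To pass to higher dimension we use the following result.

\begin{thm}[Krishnamoorthy--P\'al]\label{KP}
Let $S$ be a smooth projective variety over a finite field, and let $C\subset S$ be a smooth curve which is a complete intersection of smooth ample divisors. Let $\cG$ be a $p$-divisible group on an open neighborhood $U$ of $C$. Any abelian scheme over $C$ with $p$-divisible group $\cG|_C$ extends to an abelian scheme over $U$ with $p$-divisible group $\cG$.
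\end{thm}

\begin{proof}
This is the last corollary stated in the introduction of \cite{KP21}.
\end{proof}

\begin{thm}\label{main}
Let $\rho_1,\rho_2$ be representations of $\Gal_K$ such that $\rho_1\otimes\rho_2$ is strongly irreducible and comes from an abelian variety. Then $\rho_1$ has an effective twist, and every effective twist of $\rho_1$ comes from an abelian variety over $K$.
\end{thm}

\begin{proof}
The first assertion is Lemma \ref{efftwist}. For the second, we may assume that $\rho_1$ itself is effective. By Lemma \ref{descent}, we may extend $K$ finitely. If one of the factors has dimension one, then $\rho_1$ is a twist of $\rho_1\otimes\rho_2$ or of a character occurring in a constant elliptic curve, and Corollary \ref{twist} applies. Otherwise, by Proposition \ref{proper}, we may assume that both factors are lisse on a projective model $S$ of positive dimension.

Suppose that $S=X$ is a curve. By Theorem \ref{surface}, $\rho_1\boxtimes\rho_2$ occurs in an abelian scheme over a dense open subset of $X\times X$. Restrict it to $X\times\{y\}$ for a closed point $y$ such that this curve meets the open subset. An eigenvector of $F_y$ on $\rho_2$ shows that a constant twist of $\rho_1$ occurs in an abelian variety over $K\otimes_kk(y)$. We conclude by Lemma \ref{descent} and Corollary \ref{twist}.

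Suppose that $\dim S\ge2$. For sufficiently large $E$, the crystalline companions of $\rho_1$ form an $F$-isocrystal $M_1$ on $S$ with coefficients in $E\otimes\bQ_p$. Its slopes lie in $[0,1]$. By Lemma \ref{katz} and \cite{dJ95}, there is a $p$-divisible group $\cG$ with $\bD(\cG)\otimes\bQ=M_1$ on an open subset $U$ whose complement has codimension at least two.

After extending $k$, choose a curve $C\subset U$ as in Theorem \ref{KP} which meets an open subset where the given abelian variety has good reduction. The map $\pi_1(C)\to\pi_1(S)$ is surjective. So the case of curves applies, and $\rho_1|_C$ comes from an abelian variety. By Lemma \ref{coeff}, it is realized by an $E'$-abelian scheme $A_C$ over $C$ for some $E'\supset E$, and
\[
\bD(A_C)\otimes\bQ\cong(M_1|_C)^{m},\qquad m=[E':E].
\]
After an isogeny, $A_C[p^\infty]=\cG^m|_C$. By Theorem \ref{KP}, there is an abelian scheme over $U$ with $p$-divisible group $\cG^m$. Its Frobenius polynomials are those of $m$ copies of the sum of the $\ell$-adic companions of $\rho_1$, indexed by the embeddings $E\to\Qb_\ell$. By Chebotarev's theorem and semisimplicity, $\rho_1$ is a direct summand of its $H^1$.
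\end{proof}

\begin{thm}\label{equiv}
For a strongly irreducible effective representation $\rho=\rho_1\otimes\rho_2$, the three conditions of Theorem \ref{intro2} are equivalent.
\end{thm}

\begin{proof}
Theorem \ref{main}, applied to each factor, shows that (1) implies (2). Proposition \ref{product} shows that (2) implies (3). Lemma \ref{descent} shows that (3) implies (1).
\end{proof}

\begin{cor}\label{R2}
In Theorem \ref{main}, suppose that $\rho_1$ has rank two and determinant $\Qb_\ell(-1)$. Then $\rho_1$ satisfies the conclusion of Conjecture R2 of \cite{KP21}: there is an abelian variety over $K$ whose $H^1$ is a multiple of the sum of the $\ell$-adic companions of $\rho_1$.
\end{cor}

\begin{proof}
By Theorem \ref{comp} (1), $\rho_1$ is pure of weight one. We have $s_v^-(\rho_1)+s_v^+(\rho_1)=1$ by the condition on the determinant. We have $s_v^+(\rho_1)-s_v^-(\rho_1)\le1$ because $\rho_1$ has an effective twist. So $\rho_1$ is effective. By Theorem \ref{main} and Lemma \ref{coeff}, it is realized by an $E$-abelian variety, which has the required cohomology.
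\end{proof}

\begin{ex}\label{mumford}
Let $A$ be an abelian fourfold over $K$ of cohomological Mumford type in the sense of \cite{BJ26}. That is, over $\Qb_\ell$ its derived monodromy group acts by the tensor product of the standard representations of three copies of $\mathrm{SL}_2$. A sufficiently small open subgroup of the image of Galois, twisted by a square root of the cyclotomic character, lifts to $\mathrm{SL}_2^3$. So, after a finite extension of $K$,
\[
H^1(A,\Qb_\ell)\cong L_1\otimes L_2\otimes L_3(1),
\]
where each $L_i$ has rank two and determinant $\Qb_\ell(-1)$. By Proposition \ref{proper}, the $L_i$ are potentially everywhere unramified, so Drinfeld's theorem does not apply to them. By Corollary \ref{R2}, each of them comes from an abelian variety, for every $p$ and every Newton polygon of $A$.
\end{ex}

\appendix

\section{Lattices in \texorpdfstring{$F$}{F}-isocrystals with coefficients}

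The following lemma is a variant of \cite[Theorem 2.6.1]{Kat79}; see also \cite{KP21}. We include a proof because we need coefficients and two-sided bounds.

\begin{lem}\label{katz}
Let $S$ be a smooth connected $k$-variety, let $L/\bQ_p$ be a finite extension with valuation $v(p)=1$, and let $a,b\in L^\times$. Let $M$ be a convergent $F$-isocrystal on $S$ with coefficients in $L$ whose generic slopes lie in $[v(a),v(b)]$. Outside a closed subset of codimension at least two, there is an $\cO_L$-stable locally free crystal $\cM$ with $\cM\otimes\bQ=M$ and
\[
b\cM\subset F(\sigma^*\cM)\subset a\cM.
\]
It is locally projective over $\cO_{\mathrm{crys}}\otimes_{\bZ_p}\cO_L$.
\end{lem}

\begin{proof}
The isocrystal $M$ comes from a coherent crystal (\cite[Th\'eor\`eme 2.4.2]{Ber96}). Let $R$ be a $p$-adically complete smooth lift of a connected affine open subset. Coherent crystals there are finite $R$-modules with an integrable topologically quasi-nilpotent connection.

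By a \emph{lattice} we mean an $\cO_L$-stable coherent crystal $\cN$ spanning $M$ whose values on such $R$ are reflexive. Lattices exist: take the reflexive hull of the $\cO_L$-span of the image of any coherent crystal in $M$. The intersection of two lattices is a lattice, and so is the reflexive hull of their sum.

By reflexivity, $\cN(R)=M(R)\cap\cN(R)_{(p)}$. So inclusions of lattices can be checked over the discrete valuation ring $R_{(p)}$, and hence over the Witt ring of a geometric generic point. It also follows that a monotone sequence of lattices lying between two fixed lattices is stationary.

Put $T\cN=F(\sigma^*\cN)$. Frobenius lifts on $R$ are finite flat, so $T$ takes lattices to lattices and commutes with the two operations above. At the geometric generic point, the powers of $a^{-1}F$ and of $bF^{-1}$ are bounded, by the Dieudonn\'e--Manin classification.

Start from any lattice $\cN_0$. By the first bound, the reflexive hulls of the partial sums of $\sum_{n\ge0}a^{-n}T^n\cN_0$ stabilize. Their limit $\cN_1$ satisfies $T\cN_1\subset a\cN_1$. By the second bound, the partial intersections of
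\[
\cM=\bigcap_{n\ge0}b^{-n}T^n\cN_1
\]
stabilize, so $\cM$ is a lattice. We have $T\cM\subset a\cM$ because $T\cN_1\subset a\cN_1$. Moreover,
\[
T\cM=b\bigcap_{n\ge1}b^{-n}T^n\cN_1\supset b\cM.
\]

A reflexive module over the regular ring $R$ is locally free outside codimension three, and $\cM(R)[1/p]$ is projective. So $\cM$ is locally free outside a subset of codimension at least two in $S$. There its values are maximal Cohen--Macaulay modules over the regular rings $R\otimes_{\bZ_p}\cO_L$, and hence are projective over them.
\end{proof}

\end{document}
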